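\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exmpl}[subsection]{Example}
\newtheorem{exmpls}[subsection]{Examples}

\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Psh}{\mathcal{P}rim_{sh}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\U}{\mathcal{U}_{Sh}}

\begin{document}

\title[The structure theorem for shuffle bialgebras]
{A short proof of the Cartier--Milnor--Moore theorem for shuffle bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof, over any field, of Ronco's
equivalence between connected shuffle bialgebras and $\Psh$ algebras. The
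primitive operations are written as one partially defined product, subject
to one identity. The computation which proves this identity also gives a
normal form in the enveloping algebra, and the theorem follows. We point out
a relation which has to be added to the list in the arXiv version of Ronco's
paper.
\end{abstract}
\maketitle

\section*{Introduction}

This paper gives a new proof of the structure theorem of M.~Ronco for
shuffle bialgebras \cite[Theorem 4.11]{Ro}. The theorem has two parts: every
connected shuffle bialgebra $H$ is the enveloping algebra $\U(\Prim(H))$ of
its primitive elements, and every $\Psh$ algebra $V$ is the primitive part
of $\U(V)$. Here $\Psh$ algebras are defined by explicit operations and
relations, and the main difficulty is to show that these relations suffice.

The only earlier proof known to us is the one in \cite{Ro}, which starts
from free algebras. It uses the idempotent and the cofreeness theorem of
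Loday and Ronco \cite{LR}, introduces auxiliary operations $B_q^{\gamma}$ of
every arity, and computes their compositions. It then matches a spanning set
of the free $\Psh$ algebra with the irreducible coloured surjections,
compares dimensions, and passes to quotients. The general theories do not
remove the difficulty. In \cite{Lo} a presentation of the primitive
operations has to be found separately in each case, and the criterion of
\cite{DT} asks for a proof that a certain module is free.

Our argument needs no operations of higher arity, no basis of a free $\Psh$
algebra and no counting. It has three steps.
\begin{enumerate}
\item We record the set of positions occupied by each factor of a shuffle
product. The primitive operations become a single product $x*y$, defined
unless $x$ lies entirely to the left of $y$. It equals $xy-yx$ if $x$ lies
entirely to the right of $y$, and $xy$ otherwise.
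\item We expand a product $xyz$ in two ways. This gives one identity for
$*$, which contains all the relations of $\Psh$ algebras.
\item The same two expansions show that $\U(V)$ acts on the tensor space
$T(V)$. This identifies $K\oplus\U(V)$ with $T(V)$, for every $V$ at once.
\end{enumerate}

The primitive operations are Ronco's. The description of shuffle algebras by
ordered sets is that of Dotsenko and Khoroshkin \cite[Section 2]{DK}.
Step (3) adapts the classical proof of the Poincar\'e--Birkhoff--Witt
theorem by an action on ordered monomials (see \cite[17.4]{Hu}), and the two
expansions resolve an overlap in the sense of Bergman \cite{Be}; see
\cite{BD} for rewriting in shuffle algebras. We also need the graded case of
\cite[Theorem 2.6]{LR}, whose short proof is included. No outside result is
assumed.

References to \cite{Ro} are to its arXiv version, which we have not compared
with the journal text. In that version the definition of $\Psh$ algebras has
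a misprint in the signs and omits one relation, without which the second
part of the theorem fails. We use the corrected definition, and show that it
is the only one for which the theorem can hold.

Section 1 fixes the notation, and Sections 2 and 3 treat shuffle algebras
and bialgebras. The theorem is proved in Section 4. Section 5 compares our
identity with the relations of \cite{Ro}, and Section 6 deduces the
description of the primitive elements of free shuffle algebras.

\section{Preliminaries}

We work over an arbitrary field $K$. Algebras, coalgebras and spaces of
generators are graded in positive degrees, with no finiteness assumption,
and linear maps preserve the degree. We put $A_+=K\oplus A$, with $K$ in
degree $0$. A statement in square brackets stands for $1$ if it is true and
for $0$ otherwise. A term with coefficient $0$ is omitted, and need not be
defined.

\medskip
\noindent{\bf Coalgebras.} A coassociative coproduct $\Delta$ on $C$ extends
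to $C_+$ by $\Delta_+(1)=1\otimes1$ and
$$\Delta_+(x)=d(x)+\Delta(x),\qquad\text{where}\quad
d(x):=x\otimes1+1\otimes x\quad(x\in C).$$
The space of primitive elements is $\Prim(C)=\ker\Delta$. Both factors of
$\Delta(x)$ have smaller degree than $x$, so $C$ is automatically connected.
We give $T(V)=\bigoplus_{k\geq0}V^{\otimes k}$ the deconcatenation
coproduct. Its space of primitive elements is $V$.

\medskip
\noindent{\bf Positions.} For a finite set $I$ of positive integers, let
$A(I)$ be a copy of $A_{|I|}$, and let $x_I\in A(I)$ be the copy of
$x\in A_{|I|}$. We call $x_I$ a \emph{placed element} with \emph{support}
$I$, and usually omit the subscript. The factors of a product are always
assumed to have disjoint supports.

We write $x<y$, or $y>x$, when every element of the support of $x$ is
smaller than every element of the support of $y$. This holds, in particular,
if one support is empty. On elements with nonempty supports, $<$ is a strict
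partial order; we write $x\sim y$ when $x$ and $y$ are incomparable.

To place a homogeneous tensor $x\otimes y$ on $I$, we place $x$ on the first
$|x|$ elements of $I$ and $y$ on the others. Thus $T(V)(I)$ is spanned by
the tensors $x_1\otimes\dots\otimes x_k$ of placed elements $x_1<\dots<x_k$
whose supports have union $I$.

\medskip
\noindent{\bf Shuffles.} A shuffle $\gamma\in\Sh(n,m)$ is a permutation
whose inverse increases on $\{1,\dots,n\}$ and on $\{n+1,\dots,n+m\}$.
Disjoint sets $I,J$ of sizes $n,m$ determine the shuffle $\gamma(I,J)$ for
which $\gamma^{-1}\{1,\dots,n\}$ is the set of ranks of the elements of $I$
in $I\cup J$. It is the identity $1_{n+m}$ exactly when $I<J$, and it is
$\epsilon_{n,m}=(n+1,\dots,n+m,1,\dots,n)$ exactly when $I>J$.

A family of operations $\bullet_\gamma:A_n\otimes A_m\to A_{n+m}$ is
therefore the same thing as a \emph{product of placed elements}
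$$x_I\,y_J:=(x\bullet_{\gamma(I,J)}y)_{I\cup J},$$
that is, a family of maps $A(I)\otimes A(J)\to A(I\cup J)$ which is
invariant under increasing relabellings of the positions.

\section{Shuffle algebras}

The axiom in \cite[Definition 2.1]{Ro} equates
$x\bullet_\gamma(y\bullet_\delta z)$ and $(x\bullet_\sigma y)\bullet_\lambda z$
whenever they assign the same positions to $x$, $y$ and $z$. In our notation
it reads as follows.

\begin{defn}
A \emph{shuffle algebra} is a graded space $A$ with an associative product
of placed elements. The product extends to $A_+$, with unit $1$ of empty
support.
\end{defn}

\begin{exmpls}
{\bf a)} The free shuffle algebra $\Sh(V)$ has components
$$\Sh(V)(I)=\bigoplus V(I_1)\otimes\dots\otimes V(I_k),$$
summed over all ordered partitions $(I_1,\dots,I_k)$ of $I$. We write its
elements as sums of words $x_1\cdots x_k$ in placed letters. The product is
juxtaposition.

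{\bf b)} If $A$ is a shuffle algebra, then $A_+\otimes A_+$ has the product
(see \cite[Lemma 2.5]{Ro})
$$(u\otimes v)(u'\otimes v')=[uu'<vv']\;uu'\otimes vv'.$$
It is associative, since both bracketings of a triple product give
$[uu'u''<vv'v'']\;uu'u''\otimes vv'v''$. So the part of positive degree is a
shuffle algebra.
\end{exmpls}

\begin{defn}
For placed elements $x\not<y$ of a shuffle algebra, define $x*y$ by
\begin{equation}\label{R}\tag{R}
xy=x*y+[x>y]\,yx.
\end{equation}
\end{defn}

For $x\sim y$ this gives Ronco's operations
$B^\gamma(x;y)=x\bullet_\gamma y$, with
$\gamma\neq1_{n+m},\epsilon_{n,m}$. For $x>y$ it gives her bracket
$\{y,x\}=xy-yx$.

\begin{lem}\label{diag}
For any shuffle algebra $A$, the map $d:A\to A_+\otimes A_+$ satisfies:
\begin{enumerate}
\item $d(x*y)=d(x)*d(y)$, for $x\not<y$;
\item $d(x_1)\cdots d(x_k)=\sum_{i=0}^k x_1\cdots x_i\otimes x_{i+1}\cdots x_k$,
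for $x_1<\dots<x_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d(x)d(y)-d(xy)=[x<y]\,x\otimes y+[y<x]\,y\otimes x$. This vanishes
for $x\sim y$ and is symmetric in $x$ and $y$, which proves (1). If
$x<u\otimes v$, then
$d(x)(u\otimes v)=xu\otimes v+[\,|u|=0\,]\,u\otimes xv$, and (2) follows by
induction on $k$.
\end{proof}

\section{Shuffle bialgebras}

\begin{defn}
A \emph{shuffle bialgebra} is a shuffle algebra $H$ with a coassociative
coproduct $\Delta$ such that $\Delta_+:H_+\to H_+\otimes H_+$ is
multiplicative.
\end{defn}

Written out in each bidegree, this is \cite[Definition 3.1]{Ro}: to cut $xy$
at some point, one cuts $x$ and $y$ at that point and multiplies the pieces
on each side. The maps $\Delta_+$ and $d$ both preserve $*$, so the space
$\Prim(H)$ on which they agree is closed under $*$.

The next result is the case of \cite[Theorem 2.6]{LR} that we need. We prove
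it by a standard induction on the degree.

\begin{prop}\label{cofree}
Let $H$ be a shuffle bialgebra and $P=\Prim(H)$. The map
$$\mu_H:T(P)\to H_+,\qquad
x_1\otimes\dots\otimes x_k\mapsto x_1\cdots x_k\quad(x_1<\dots<x_k),$$
is an isomorphism of coalgebras.
\end{prop}

\begin{proof}
It is a coalgebra map by Lemma \ref{diag}(2). Let $n\geq1$, and assume that
it is bijective in degrees less than $n$.

If $t$ has degree $n$ and $\mu_H(t)=0$, then
$(\mu_H\otimes\mu_H)\Delta(t)=0$, so $\Delta(t)=0$. Hence $t\in P$ and
$t=\mu_H(t)=0$.

If $h\in H_n$, write $\Delta(h)=(\mu_H\otimes\mu_H)(s)$, where $s$ has
components
$s_{i,j}\in P^{\otimes i}\otimes P^{\otimes j}=P^{\otimes(i+j)}$, with
$i,j\geq1$. Coassociativity and the induction hypothesis give
$(\Delta\otimes\mathrm{id})(s)=(\mathrm{id}\otimes\Delta)(s)$, that is,
$s_{i+j,k}=s_{i,j+k}$ for $i,j,k\geq1$. So $s=\Delta(t)$ for
$t=\sum_j s_{1,j}\in T(P)$. Then $h-\mu_H(t)\in P$, and $h$ is in the image
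of $\mu_H$.
\end{proof}

\section{Primitive elements and enveloping algebras}

For placed elements with $x\not<y$ and $y\not<z$, we put
$$a=[x>y],\qquad b=[y>z],\qquad c=[x>z].$$
Since the support of a product is the union of the supports, we have:
\begin{enumerate}
\item[(i)] $x*y\not<z$ and $x\not<y*z$, with $[x*y>z]=bc$ and $[x>y*z]=ac$.
\item[(ii)] If $a=1$ or $b=1$, then $x\not<z$ by transitivity, so $x*z$ is
defined. Moreover $x*z\sim y$, because $x\not<y$ and $y\not<z$.
\end{enumerate}

\begin{prop}\label{jacobi}
In a shuffle algebra, for $x\not<y$ and $y\not<z$, one has
\begin{equation}\label{J}\tag{J}
(x*y)*z+[x>y]\;y*(x*z)\;=\;x*(y*z)+[y>z]\;(x*z)*y.
\end{equation}
\end{prop}

\begin{proof}
We apply \eqref{R} repeatedly, using (i) and (ii). It is always applied to
the last two factors of a term, except at the two underlined places.
\begin{align*}
&(x*y)z+a\,yxz\\
&\quad=(x*y)*z+bc\,z(x*y)+a\,y(x*z)+ac\,\underline{yz}\,x
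\tag{E1}\label{E1}\\
&\quad=(x*y)*z+a\,y*(x*z)+\bigl(bc\,z(x*y)+ac\,(y*z)x+abc\,zyx\bigr),\\[2mm]
&xyz=x(y*z)+b\,\underline{xz}\,y\\
&\quad=x*(y*z)+ac\,(y*z)x+b\,(x*z)y+bc\,zxy
\tag{E2}\label{E2}\\
&\quad=x*(y*z)+b\,(x*z)*y+\bigl(bc\,z(x*y)+ac\,(y*z)x+abc\,zyx\bigr).
\end{align*}
The two initial expressions are equal by \eqref{R}, and the final ones have
the same last three terms.
\end{proof}

\begin{defn}\label{primsh}
A \emph{$\Psh$ algebra} is a graded space $V$ with a product $x*y$ of placed
elements, defined for $x\not<y$, which satisfies \eqref{J}. Its
\emph{enveloping algebra} $\U(V)$ is the quotient of $\Sh(V)$ by the ideal
generated by the elements
$$r(x,y)=xy-x*y-[x>y]\,yx,$$
where $x\not<y$ are placed elements of $V$ and $x*y$ is computed in $V$.
\end{defn}

Thus $\Prim(H)$ is a $\Psh$ algebra for every shuffle bialgebra $H$. By
construction, a linear map from $V$ to a shuffle algebra which preserves $*$
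induces a unique homomorphism on $\U(V)$. The main step is the following
normal form.

\begin{prop}\label{pbw}
For every $\Psh$ algebra $V$, the map
$$\mu:T(V)\to\U(V)_+,\qquad
x_1\otimes\dots\otimes x_k\mapsto x_1\cdots x_k\quad(x_1<\dots<x_k),$$
is bijective.
\end{prop}

\begin{proof}
For $x\in V(I)$ and $w\in T(V)(J)$, define $x\cdot w\in T(V)(I\cup J)$,
bilinearly and by recursion on the length of the tensor:
\begin{align*}
x\cdot w&=x\otimes w&&\text{if $x<w$ (in particular if $w=1$),}\\
x\cdot(y\otimes w)&=(x*y)\cdot w+[x>y]\;y\otimes(x\cdot w)&&\text{if $x\not<y$.}
\end{align*}
The last term makes sense, because $y<x$ and $y<w$ imply $y<x\cdot w$.
Reading iterated actions from right to left, we claim that
\begin{equation}\label{M}\tag{M}
x\cdot y\cdot w=(x*y)\cdot w+[x>y]\;y\cdot x\cdot w
\qquad\text{whenever $x\not<y$.}
\end{equation}

If $y<w$, this is the definition, whatever the length of $w$.

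Otherwise we may take $w=z\otimes u=z\cdot u$, with $y\not<z$ and $z<u$. By
induction on the length, \eqref{M} holds for $u$ and all pairs of letters.
Let each term of \eqref{E1} and \eqref{E2} act on $u$, one factor after
another. Every equality remains true, for the following reasons.
\begin{itemize}
\item A use of \eqref{R} on the last two factors of a term becomes an
instance of \eqref{M} for $u$.
\item The term $\underline{yz}\,x$ occurs only if $c=1$. Then $z<x\cdot u$,
so \eqref{M} holds for the triple $(y,z,x\cdot u)$ by the first case.
\item The term $\underline{xz}\,y$ occurs only if $b=1$. Then $z<y\cdot u$,
so \eqref{M} holds for the triple $(x,z,y\cdot u)$ by the first case.
\end{itemize}
The two final expressions agree because $V$ satisfies \eqref{J}. So the two
initial ones agree, which is \eqref{M} for $w$.

Now define $N:\Sh(V)_+\to T(V)$ by
$N(x_1\cdots x_k)=x_1\cdot\ldots\cdot x_k\cdot1$. By \eqref{M}, it vanishes
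on $p\,r(x,y)\,q$ for all words $p,q$, possibly empty. So it is defined on
$\U(V)_+$. The first rule of the recursion gives $N\mu=\mathrm{id}$. The two
rules, together with $r(x,y)=0$, give $\mu(x\cdot w)=x\,\mu(w)$ by induction
on the length of $w$. Hence $\mu N=\mathrm{id}$.
\end{proof}

By Lemma \ref{diag}(1), the composite of $V\to\U(V)$ with $d$ preserves $*$.
It therefore induces a unital multiplicative map
$\Delta_+:\U(V)_+\to\U(V)_+\otimes\U(V)_+$. By Lemma \ref{diag}(2), the
bijection $\mu$ identifies $\Delta_+$ with deconcatenation. So $\U(V)$ is a
shuffle bialgebra, and this is the only such structure for which the image
of $V$ is primitive.

\begin{thm}\label{main}
{\bf a)} For every connected shuffle bialgebra $H$, the canonical map
$\varphi:\U(\Prim(H))\to H$ is an isomorphism of shuffle bialgebras.

\noindent{\bf b)} For every $\Psh$ algebra $V$, the canonical map
$V\to\Prim(\U(V))$ is an isomorphism of $\Psh$ algebras.

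\noindent Hence $\Prim$ and $\U$ are mutually inverse equivalences of
categories.
\end{thm}

\begin{proof}
{\bf a)} The homomorphism $\varphi$ commutes with the coproducts on the
generators, hence everywhere. We have $\varphi\mu=\mu_H$, and the maps $\mu$
and $\mu_H$ are bijective by Propositions \ref{pbw} and \ref{cofree}.

\noindent{\bf b)} The coalgebra isomorphism $\mu$ maps $V$, the primitive
part of $T(V)$, bijectively onto $\Prim(\U(V))$. Its restriction to $V$ is
the canonical map, which preserves $*$.

Both maps are natural, which gives the last assertion.
\end{proof}

\section{Relations with the original presentation}

This section is not used in the proof. Write $x*y$ as $B(x;y)$ when
$x\sim y$, the shuffle being determined by the supports, and as $\{y,x\}$
when $y<x$. According to the values of $a$, $b$ and $c$, the identity
\eqref{J} takes six forms.
$$\begin{array}{lcl}
&(a,b,c)&\\[1mm]
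(1)&(1,1,1)&\{z,\{y,x\}\}+B(y;\{z,x\})=\{\{z,y\},x\}+B(\{z,x\};y),\\[1mm]
(2)&(0,1,1)&\{z,B(x;y)\}=B(x;\{z,y\})+B(\{z,x\};y),\\[1mm]
(3)&(1,0,1)&B(\{y,x\};z)+B(y;\{z,x\})=\{B(y;z),x\},\\[1mm]
(4)&(0,0,\text{any})&B(B(x;y);z)=B(x;B(y;z)),\\[1mm]
(4')&(0,1,0)&B(B(x;y);z)=B(x;\{z,y\})+B(B(x;z);y),\\[1mm]
(4'')&(1,0,0)&B(\{y,x\};z)+B(y;B(x;z))=B(x;B(y;z)).
\end{array}$$

Up to the names of the variables, (1)--(4) are the four relations of
\cite[Definition 4.7]{Ro}. The signs in (1) are those of
\cite[Proposition 4.6]{Ro}; two of them are reversed in the printed
definition. The fourth relation of that definition also allows the inner
shuffle $\sigma$ to be $\epsilon$, although $B^{\epsilon}$ is not one of the
operations. This case is spelled out in \cite[Remark 4.5]{Ro}, and it is
$(4')$. Its mirror image $(4'')$ is not listed, and it cannot be left out.

\begin{exmpl}
Let $V$ have a basis $p,q,s,t$, of degrees $1,2,2,4$. Put $\{p,p\}=q$ and
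$B(q_{\{2,3\}};s_{\{1,4\}})=t$, and let all other operations on basis
elements vanish. Up to relabelling, the only nonzero composite of two
operations on basis elements is $B(\{p_{\{2\}},p_{\{3\}}\};s_{\{1,4\}})=t$.
A term $B(\{u,v\};w)$ with $w\sim u$ and $w\sim v$ occurs only in $(4'')$.
So $V$ satisfies the other five relations, with either choice of signs in
(1). But $(4'')$ shows that any map from $V$ to a shuffle algebra which
preserves the operations sends $t$ to $0$.
\end{exmpl}

\begin{rem}
Using Definition \ref{primsh} does not weaken the theorem. Suppose that both
parts hold for some list of relations on the operations $B^\gamma$ and
$\{-,-\}$. The algebras defined by that list are then, up to isomorphism,
exactly the spaces $\Prim(H)$. By Proposition \ref{jacobi} and Theorem
\ref{main}, these are exactly the algebras satisfying \eqref{J}.
\end{rem}

\section{Application to free shuffle algebras}

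The description of the primitive elements of free shuffle algebras, on which
the proof in \cite{Ro} rests, is now a consequence of the theorem.

\begin{cor}
Let $H$ be a shuffle bialgebra whose underlying shuffle algebra is $\Sh(W)$,
and let $F$ be the free $\Psh$ algebra on $W$. Then $\Prim(H)\cong F$ as
$\Psh$ algebras, and $H_+\cong T(F)$ as coalgebras.
\end{cor}

\begin{proof}
Let $H^2$ be the span of all products. Proposition \ref{cofree} gives
$H=\Prim(H)+H^2$. Choose any linear map $f:W\to\Prim(H)$ with
$f(w)-w\in H^2$ for all $w$. The endomorphism $\tilde f$ of the shuffle
algebra $\Sh(W)$ which extends $f$ is bijective: $\tilde f-\mathrm{id}$
increases the number of letters, so it is nilpotent in each degree.

Let $g:F\to\Prim(H)$ be the homomorphism extending $f$. The universal
properties give $\U(F)=\Sh(W)$ and $\varphi\circ\U(g)=\tilde f$. By Theorem
\ref{main}, first $\U(g)$ and then $g$ is an isomorphism. The second
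assertion follows from Proposition \ref{cofree}.
\end{proof}

This recovers \cite[Propositions 4.9 and 4.10]{Ro}, with no condition on the
coproduct of the generators. When $W$ is spanned by one element of degree
$1$, it says that the primitive elements of the Malvenuto--Reutenauer
algebra \cite{MR} form the free $\Psh$ algebra on one generator.

\end{document}
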